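\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amssymb} \usepackage{amsmath} \usepackage[T1]{fontenc}

\begin{document}
\title{Type II excitations as certified by static structure factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the long-wavelength static structure factor $S(0)$ of a one-dimensional Bose gas within the exact Bethe ansatz thermodynamics. Classical field simulations (K. Gawryluk et al., Phys. Rev. A 95, 043612 (2017)) suggested that a departure of the structure factor from the Planck law signals thermal dark solitons, i.e., type II excitations. We replace this suggestion by inequalities for the quantum gas. At thermal equilibrium and in the weak coupling limit, the excess over the Planck value is a lower bound on the contribution of solitons to $S(0)$. Our main result requires neither an excess nor thermal equilibrium. At any coupling and in any generalized Gibbs state, the variance of the number of atoms is at most $30$ times the shot noise of the type II excitations. We also bound their density from below, with a constant optimal within a factor of two, and find, up to constants, the largest soliton depth which $S(0)$ can certify.
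\end{abstract}

\maketitle

Bosons moving on a line and repelling each other by contact forces form one of the few many-body systems which are solvable at any interaction strength \cite{LiebI}. In the ground state the rapidities of the atoms fill an interval, the Fermi sea. The gas can be excited by putting a particle outside the sea or by making a hole inside it \cite{LiebII}. For weak interactions the first, type I, excitations become Bogoliubov phonons. The holes are the type II excitations.

The dispersion curve of a hole tends at weak coupling to that of a dark soliton \cite{darksolitons}. The correspondence is supported by the density notches seen in measurements of particle positions \cite{Sacha}, by the properties of hole wave packets \cite{packets}, and by the statistics of solitons appearing spontaneously at thermal equilibrium \cite{Karpiuk}.

Finding such excitations in a thermal cloud is harder. They affect the width of Bragg spectra \cite{Meinert} and the specific heat \cite{DeRosi}. In a classical field they can be counted from the Lax spectrum \cite{Ballu}, but this needs the phase as well as the density. Gawryluk, Brewczyk, and Rz\k a\.zewski \cite{GBR} proposed a simpler probe. They observed numerically that the static structure factor of an elongated gas departs at low momenta from the Planck law found in three dimensions \cite{Steinhauer}, and they ascribed the departure to solitons. This interpretation was not derived, and it gave neither the number nor the depth of the solitons. The structure factor of a \emph{given} quantum state can be computed numerically \cite{Panfil14}, and its long-wavelength limit is known exactly \cite{DeNardis,Doyon}. Detection poses the inverse question: what must be true of every state with the measured structure factor? Here we answer it with bounds which, to our knowledge, are the first of this kind. They use only the low-momentum limit, which is accessible through atom number fluctuations without resolving the healing length \cite{Esteve}.

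We consider a uniform gas of density $n$ in the thermodynamic limit. We put $\hbar=2m=k_B=1$ and take $\hbar^2/mg$ as the unit of length, where $g$ is the coupling constant. The Lieb-Liniger parameter is then $\gamma=1/n$. A stationary (generalized Gibbs) state is described by the densities of particles and holes, $\rho(\lambda)\ge0$ and $\rho_h(\lambda)\ge0$, with $\int\rho=n$ and \cite{Yang,Mossel}
\begin{equation}
Z\equiv2\pi(\rho+\rho_h)=1+2\pi K*\rho\,.
\label{bethe}
\end{equation}
Here $K(\lambda)=1/[\pi(1+\lambda^2)]$ and the star denotes convolution. By a state we mean any such pair. Both densities are bounded, and mixtures of states and their translates in $\lambda$ are again states. With the filling $\theta=\rho/(\rho+\rho_h)$, the variance of the number of atoms per unit length is \cite{DeNardis,Doyon}
\begin{equation}
nS(0)=\int\theta\rho_hZ^2\,d\lambda=2\pi\int\rho\rho_hZ\,d\lambda\,.
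\label{ssf}
\end{equation}
At thermal equilibrium $\theta=(1+e^{\epsilon/T})^{-1}$, where the even function $\epsilon$ solves the Yang-Yang equation \cite{Yang}
\begin{equation}
\epsilon=\lambda^2-\mu-T\,K*\ln(1+e^{-\epsilon/T})\,.
\label{YY}
\end{equation}
These three equations are the only physical input of our bounds. For comparison, Bogoliubov phonons obeying the Planck law give, as $k\to0$, the value $S_P=k_BT/gn=T/2n$.

We need the ground states of all densities. The one with the Fermi sea $(-p,p)$ is given by
\begin{equation}
Z_p(\lambda)=1+\int_{-p}^{p}K(\lambda-s)Z_p(s)\,ds\,,
\label{ground}
\end{equation}
for all real $\lambda$. The function $Z_p/2\pi$ is its particle density $\rho_p$ inside the sea and its hole density $\rho_{h,p}$ outside. We write $n_p=\int\rho_p$ and $z_p=Z_p(p)$, and define $q$ by $n_q=n$. Following Lieb, we count the excitations relative to the ground state of the same density. The type II excitations are thus the holes with $|\lambda|<q$.

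A hole removes $Z_q(\lambda)$ atoms from a sea with fixed edges (see Eq. (\ref{balance}) below). For $\gamma\to0$ one has $q^2\simeq4n$ and $Z_q\simeq\sqrt{q^2-\lambda^2}$ \cite{LiebI,Gaudin}. This equals $2n\xi\sqrt A$, where $\xi=\hbar/\sqrt{mgn}$ and $A=1-\lambda^2/q^2$, i.e., the number of atoms missing from a dark soliton of relative depth $A$. We introduce
\begin{equation}
\nu=\int_{-q}^{q}\rho_h\,d\lambda\,,\qquad
R(p)=\int_{-p}^{p}\rho_hZ_q^2\,d\lambda\,.
\label{nuR}
\end{equation}
The first quantity is the number of type II excitations per unit length. We call $R(q)$ their shot noise, because it is the variance they would produce as an ideal Poisson gas. For $p<q$ only the deeper ones enter $R(p)$.

Our results are as follows. First, at thermal equilibrium, for any temperature and coupling,
\begin{equation}
S(0)-\frac{4n}{q^2}\,S_P\le\frac1n\int_{-q}^{q}\theta\rho_hZ^2
\Big(1-\frac{\lambda^2}{q^2}\Big)d\lambda\,.
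\label{res1}
\end{equation}
The right-hand side is the part of the structure factor (\ref{ssf}) due to the type II excitations, each weighted by its depth $A\le1$. Since $4n/q^2\to1$ at weak coupling, Eq. (\ref{res1}) proves the interpretation of Ref. \cite{GBR} in the limit $k\to0$.

Second, and this is the main result, in every state and at every coupling
\begin{eqnarray}
R(q)&\ge&\frac{nS(0)}{30}\,,\label{res2}\\
\nu&\ge&\frac{nS(0)}{2Z_q(0)^2}\,.\label{res3}
\end{eqnarray}
The whole structure factor appears here, not just its excess over the Planck value, and the temperature is not needed.

Third, take $0<p\le q$, and let $d=n-n_p$ and $M=d\,(z_q+\sqrt d)$. Then in every state
\begin{equation}
nS(0)\ge54M\quad\Longrightarrow\quad R(p)\ge\frac{nS(0)}{30}\,.
\label{res4}
\end{equation}
Conversely, each value of $nS(0)$ between $0$ and $M/16$ is taken by a state of density $n$ which has no holes in $(-p,p)$. Hence $M$ is, up to constants, the exact threshold for certifying holes at this depth.

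Before deriving these results we recall two properties of convolution. Call a nonnegative function bell-shaped if it is even and nonincreasing in $|\lambda|$. Call a function odd-positive if it is odd and nonnegative for $\lambda>0$. Convolution with a bell-shaped function preserves both classes. In thermal and ground states the map $f\mapsto K*(\theta f)$ is a contraction in the supremum norm, so the linear equations below are solved by iteration and these properties pass to their solutions. In particular, $Z_p$ is bell-shaped. Iteration also shows that $Z_p$ grows with $p$. So does $z_p$, as is seen by comparing two seas with a common edge.

We begin with the thermal gas. Equations (\ref{bethe}) and (\ref{YY}) give
\begin{equation}
\epsilon'=2\lambda+K*(\theta\epsilon')\,,\qquad Z=1+K*(\theta Z)\,.
\label{dress}
\end{equation}
Therefore $\epsilon'$ is odd-positive, and $\theta$, $Z$, and $\rho$ are bell-shaped. We differentiate the first equation, multiply it by $\theta Z$, integrate, and use the second one. The terms with $\epsilon''$ cancel and leave $\int Z\theta'\epsilon'=-4\pi n$. This is the sum rule
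\begin{equation}
\int\theta\rho_h\,\epsilon'^{\,2}\,d\lambda=2nT\,.
\label{sumrule}
\end{equation}

Next we show that the mode velocity $\epsilon'/Z$ is at least $\lambda$, half of the bare velocity, for $\lambda>0$. By Eqs. (\ref{dress}) the function $b=\epsilon'-\lambda Z$ obeys
\begin{equation}
b=\lambda-2\pi\,Q*\rho+K*(\theta b)\,,
\label{beq}
\end{equation}
where $Q(\lambda)=\lambda K(\lambda)$. Integration of Eq. (\ref{bethe}) gives $2\pi\int_0^\lambda\rho_h=\lambda-2\pi\,H*\rho$ with $H(\lambda)=\pi^{-1}\arctan(1/\lambda)$. The source in Eq. (\ref{beq}) is therefore
\begin{equation}
2\pi\int_0^\lambda\rho_h(s)\,ds+2\pi\,(H-Q)*\rho\,.
\end{equation}
For $\lambda>0$ the odd function $H-Q$ has the derivative $-2/[\pi(1+\lambda^2)^2]$ and it vanishes at infinity, so it is odd-positive. The same then holds for the source and for $b$. Thus $\epsilon'^{\,2}\ge\lambda^2Z^2$, and Eqs. (\ref{ssf}) and (\ref{sumrule}) yield
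\begin{equation}
nS(0)-\frac{2nT}{q^2}\le\int\theta\rho_hZ^2\Big(1-\frac{\lambda^2}{q^2}\Big)d\lambda\,.
\end{equation}
Dropping the negative contribution of $|\lambda|>q$ we obtain Eq. (\ref{res1}).

Now we turn to an arbitrary state and compare it with a ground state $\rho_p$, $p>0$. The labels ``in'' and ``out'' refer to $|\lambda|<p$ and $|\lambda|>p$. The difference $\delta=\rho-\rho_p$ satisfies
\begin{equation}
\delta-K*\delta=\rho_{h,p}-\rho_h\,.
\label{delta}
\end{equation}
We insert $1=Z_p-2\pi K*\rho_p$ into $\int\delta=n-n_p$ and use Eq. (\ref{delta}). The result is a balance of particles and holes,
\begin{equation}
w_p\equiv\int_{\rm out}\!\rho Z_p=n-n_p+\eta_p\,,\quad
\eta_p\equiv\int_{\rm in}\!\rho_hZ_p\,.
\label{balance}
\end{equation}

To derive Eq. (\ref{res3}) we put $p=q$, so that $w_q=\eta_q$. The Fourier transform of $K$ is $e^{-|t|}\le1$, hence $\int\delta\,(\delta-K*\delta)\ge0$. By Eq. (\ref{delta}) this reads
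\begin{equation}
2\pi\int\rho\rho_h\le\eta_q+w_q\le2Z_q(0)\,\nu\,.
\label{quadratic}
\end{equation}
In view of Eq. (\ref{ssf}) it remains to show that $Z\le Z_q(0)$ in all states of density $n$. Let $\chi$ be the indicator function of $(-q,q)$, and let $Y$ solve $Y=K-a+K*(\chi Y)$. The constant $a$ enters $Y$ through the term $-aZ_q$, so we can choose it to make $Y(\pm q)=0$. Then $Y'=K'+K*(\chi Y')$, and $-Y'$ is odd-positive. Consequently $Y\ge0$ inside the sea and $Y\le0$ outside. Since $\int\delta=0$, Eq. (\ref{delta}) gives
\begin{equation}
\frac{Z(0)-Z_q(0)}{2\pi}=\int K\delta
=\int_{\rm out}\!Y\rho-\int_{\rm in}\!Y\rho_h\le0\,.
\end{equation}
Applying this to the translates of the state we get $Z(\lambda)\le Z_q(0)$ for all $\lambda$, and Eq. (\ref{res3}) follows.

The bound (\ref{res2}) is more delicate, because it gives shallow solitons only their own small weight. We return to general $p$. As $K$ is a probability density, $(Z-Z_p)^2=(2\pi K*\delta)^2\le4\pi^2K*\delta^2$. Multiplying by $\rho$ and integrating, we find
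\begin{equation}
\int\rho\,(Z-Z_p)^2\le2\pi\int(Z-1)\delta^2\le2\pi\int Z\delta^2\,.
\end{equation}
On the other hand, direct expansion shows that the expression $2\pi\rho\rho_hZ-\rho(Z-Z_p)^2+2\pi Z\delta^2$ equals $\rho_hZ_p^2$ inside the sea and $\rho Z_p(2Z-Z_p)$ outside. Therefore
\begin{equation}
nS(0)\le\int_{\rm in}\rho_hZ_p^2+2w_p\sup_{\rm out}Z\,.
\label{cubic}
\end{equation}
The atoms outside the sea could gather and make $Z$ large there. The central step is to limit this effect. We claim that
\begin{equation}
Z(\lambda)\le\tfrac53\,z_p+5\sqrt{w_p}\qquad{\rm for}\quad|\lambda|\ge p\,.
\label{key}
\end{equation}

To prove Eq. (\ref{key}) we first fill the holes. Let $\sigma\ge0$ vanish outside the sea and solve $\sigma-K*\sigma=\rho_h$ inside. Then $\hat\rho=\rho+\sigma$ is a state. Its hole density is zero inside and $\rho_h+K*\sigma$ outside, and $\hat Z\ge Z$. The difference $\hat\delta=\hat\rho-\rho_p$ equals $\rho$ outside and obeys $\hat\delta=K*\hat\delta$ inside, so $\hat\delta\ge0$. Equation (\ref{balance}) applied to $\hat\rho$ gives $\int\hat\delta=w_p$.

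With any state we now associate a function of $\lambda+iy$, even in $y$ and given for $y\ge0$ by
\begin{equation}
F=y+\frac12+\int\rho(s)\ln\frac{(\lambda-s)^2+(y+1)^2}{(\lambda-s)^2+y^2}\,ds\,.
\label{F}
\end{equation}
It is a quantum counterpart of the Lyapunov exponent of the classical Lax operator (see Ref. \cite{classical} for the classical limit of the Bethe equations). Our use of it is modeled on the conformal mapping estimates of spectral theory \cite{comb}. The function $F$ is continuous, harmonic for $y\ne0$, and $F-|y|$ is bounded. Let $P_y(\lambda)=y/[\pi(\lambda^2+y^2)]$. Since $P_{y+1}=P_y*K$, Eq. (\ref{bethe}) gives
\begin{equation}
\partial_yF=2\pi P_y*\rho_h\ge0\qquad(y>0)\,.
\label{monotone}
\end{equation}
By reflection, $F$ is harmonic also across any real interval free of holes. Moreover,
\begin{equation}
\tfrac45\,Z(\lambda)\le F(\lambda+i/2)\le\tfrac43\,Z(\lambda)\,.
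\label{FZ}
\end{equation}
This follows by comparing Eq. (\ref{F}) with Eq. (\ref{bethe}) and using
\begin{equation}
\frac{2}{s^2+5/4}\le\ln\frac{s^2+9/4}{s^2+1/4}\le\frac{2}{s^2+3/4}\,,
\end{equation}
which holds because the logarithmic mean lies between the geometric and arithmetic means.

Let $D$ be the complex plane cut along the real half-lines $|\lambda|\ge p$. The functions $F_p$ and $\hat F$, belonging to $\rho_p$ and $\hat\rho$, are harmonic in $D$. So is
\begin{equation}
\kappa_p(\zeta)={\rm Re}\sqrt{p^2-\zeta^2}\,,\qquad\zeta=\lambda+iy\,,
\end{equation}
which vanishes on the cuts and differs from $|y|$ by a bounded function. On the cuts $F_p\le\frac43z_p$ by Eqs. (\ref{monotone}) and (\ref{FZ}). The maximum principle for bounded harmonic functions then gives $F_p\le\kappa_p+\frac43z_p$ throughout $D$.

The difference $G=\hat F-F_p$ is bounded, nonnegative, and harmonic in $D$. By Eq. (\ref{F}), $yG(iy)\to2w_p$ as $y\to\infty$. The function $\omega=\zeta+i\sqrt{p^2-\zeta^2}$ maps $D$ conformally onto the upper half-plane, with ${\rm Im}\,\omega=y+\kappa_p$. In this variable $G$ is a Poisson integral,
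\begin{equation}
G=\int\frac{{\rm Im}\,\omega}{|\omega-t|^2}\,h(t)\,dt\,,\qquad h\ge0\,.
\end{equation}
Along the positive imaginary axis $\omega\simeq2iy$, so $\int h=4w_p$ and $G\le4w_p/{\rm Im}\,\omega$. Altogether, for $y>0$,
\begin{equation}
\hat F\le\tfrac43\,z_p+\kappa_p+4w_p/\kappa_p\,.
\label{Fhat}
\end{equation}
Take $|\lambda|\ge p$. If $\kappa_p(\lambda+i/2)\ge2\sqrt{w_p}$, then at the point $\lambda+i/2$ we have $G\le2\sqrt{w_p}$, and $F_p\le\frac43z_p$ by Eq. (\ref{FZ}). Otherwise there is $y>1/2$ with $\kappa_p(\lambda+iy)=2\sqrt{w_p}$. We use Eq. (\ref{Fhat}) there and descend to $y=1/2$ by Eq. (\ref{monotone}). In both cases $\hat F(\lambda+i/2)\le\frac43z_p+4\sqrt{w_p}$. Since $Z\le\hat Z\le\frac54\hat F(\lambda+i/2)$, the claim (\ref{key}) is proved. For $p\le q$ we have $Z_p\le Z_q$, and Eq. (\ref{cubic}) becomes
\begin{equation}
nS(0)\le R(p)+\tfrac{10}{3}\,z_pw_p+10\,w_p^{3/2}\,.
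\label{master}
\end{equation}

We need one more estimate, which concerns ground states only:
\begin{equation}
n_r-n_p\le\tfrac56\,Z_r(p)^2\qquad{\rm for}\quad p\le r\,.
\label{packing}
\end{equation}
By Eq. (\ref{ground}), $2\pi n_p$ is the maximum of $2\int f-\int f(f-K*f)$ over functions $f$ supported in $(-p,p)$. With $f(\lambda)=p\,\phi(\lambda/p)$ this becomes
\begin{equation}
\frac{2\pi n_p}{p^2}=\max_\phi\Big[2\!\int\!\phi
-\!\int\! p\,(1-e^{-|t|/p})|\tilde\phi(t)|^2\frac{dt}{2\pi}\Big],
\end{equation}
where $\tilde\phi$ is the Fourier transform of $\phi$. The multiplier grows with $p$, so $n_p/p^2$ is nonincreasing and $dn_p/dp\le2n_p/p\le2Z_p(0)/\pi$. Equation (\ref{ground}) also gives $Z_p(0)\le1/\int_{\rm out}K\le\frac\pi2(1+p)$. Hence $dn_p/dp\le1+p$ and, with $X=r^2-p^2$,
\begin{equation}
n_r-n_p\le\sqrt X+X/2\le\tfrac56(X+1)\,.
\end{equation}
On the real axis $\kappa_r$ is the semicircle of radius $r$. By the Poisson formula, $1+K*\kappa_r=\kappa_r(\lambda+i)$. The inequality $({\rm Re}\sqrt u)^2\ge{\rm Re}\,u$ gives $\kappa_r(\lambda+i)^2\ge r^2-\lambda^2+1$. The semicircle is thus a subsolution of Eq. (\ref{ground}) for the sea $(-r,r)$, and iteration gives $Z_r(\lambda)\ge\kappa_r(\lambda+i)$. In particular $Z_r(p)^2\ge X+1$, which proves Eq. (\ref{packing}).

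It remains to choose $p$ in Eq. (\ref{master}). The continuous function $n-n_p-\eta_p/2$ equals $n$ at $p=0$ and is nonpositive at $p=q$. Let $p_*$ be its zero. For $p=p_*$, Eqs. (\ref{balance}) and (\ref{packing}) give
\begin{equation}
w_p=\tfrac32\,\eta_p=3(n-n_p)\le\tfrac52\,Z_q(p)^2\,.
\end{equation}
Monotonicity gives $z_p\le Z_q(p)$ and $Z_q(p)\,\eta_p\le R(p)$. Therefore
\begin{equation}
nS(0)\le\Big[1+\tfrac32\Big(\tfrac{10}{3}+10\sqrt{\tfrac52}\Big)\Big]R(p_*)
\le30R(p_*)\,.
\end{equation}
Since $R(p)$ is nondecreasing, this proves Eq. (\ref{res2}), as well as Eq. (\ref{res4}) for $p\ge p_*$. For $p<p_*$ we have $\eta_p\le\eta_{p_*}\le2d$, hence $w_p\le3d$. Equation (\ref{master}) now gives $nS(0)\le R(p)+52M$. If $nS(0)\ge54M$, then $R(p)\ge nS(0)/27$, which completes the proof of Eq. (\ref{res4}).

We now check how much could be gained by a better argument. Take a small density $\nu$ of holes near a rapidity $\lambda_1$ inside $(-q,q)$, and particles near $\lambda_2$ outside, in the amount fixed by $w_q=\eta_q$. Solving Eq. (\ref{bethe}) for $\rho$ inside the sea gives a state of density $n$ which differs from the ground state by $O(\nu)$. To first order in $\nu$, and for narrow distributions, Eq. (\ref{ssf}) gives
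\begin{equation}
nS(0)=\nu Z_q(\lambda_1)\,[Z_q(\lambda_1)+Z_q(\lambda_2)]\,.
\end{equation}
The choice $\lambda_1=0$ shows that the factor $2$ in Eq. (\ref{res3}) cannot be lowered below $1$ at any coupling. In the Tonks-Girardeau limit, where $Z_q\to1$, it cannot be lowered at all. The choice $\lambda_1,\lambda_2\to q$ shows that the best constant in Eq. (\ref{res2}) lies between $2$ and $30$. We have not determined it.

For the converse of Eq. (\ref{res4}), choose $r$ with $n_r=n+d$ and consider $\rho=(\rho_p+\rho_r)/2$. This state has density $n$ and no holes in $(-p,p)$. For $p<|\lambda|<q$ it has $\rho=Z_r/4\pi$, $\rho_h=Z_p/4\pi$, and $Z\ge Z_r/2$. Equation (\ref{balance}) applied to $\rho_q$ reads $\int_p^qZ_qZ_p=\pi d$, so
\begin{equation}
nS(0)\ge\frac{1}{8\pi}\int_p^qZ_r^2Z_p\ge\frac{Z_r(q)\,d}{8}\ge\frac{M}{16}\,.
\end{equation}
In the last step we used $Z_r(q)\ge z_q$ and, from Eq. (\ref{packing}), $Z_r(q)\ge\sqrt d$. Mixing this state with $\rho_q$ produces every smaller value of $S(0)$ at the same density, still without holes in $(-p,p)$.

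Finally, we go back to the weakly interacting gas. To leading order in $\gamma$, Eq. (\ref{res3}) says that a sample of $N$ atoms contains at least $N\gamma S(0)/8$ type II excitations. For the warmer box of Ref. \cite{GBR} ($N\approx2600$, $\gamma\approx10^{-3}$, $S_P\approx7$) this is about two, even if the Planck law held exactly. The factor $4n/q^2\simeq1+[\ln(16\pi q)-1]/\pi q$ \cite{Gaudin} in Eq. (\ref{res1}) is about $1.04$ at this coupling. The holes in $(-p,p)$ correspond to solitons deeper than $A\simeq d/n$, and $z_q^2\simeq\pi/\sqrt\gamma$ is the Luttinger parameter \cite{Korepin}. For $A\gg\sqrt\gamma$ the threshold $nS(0)\sim M$ therefore becomes
\begin{equation}
A\sim\big[\sqrt\gamma\,S(0)\big]^{2/3}\,.
\label{depth}
\end{equation}
In a thermal quasicondensate this is $[k_BT/(gn\,n\xi)]^{2/3}$. Solitons of this depth are guaranteed by the structure factor. Much deeper ones cannot be inferred from $S(0)$ without further information on the state. We also note that the bounds count holes in the ground state sea. They do not say that each hole shows up as a separate notch in a density image, which is not expected when the holes are dense.

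In summary, we have derived inequalities between the long-wavelength static structure factor of the uniform Lieb-Liniger gas and its type II excitations. In a weakly interacting thermal gas, an excess over the Planck value bounds from below the contribution of dark solitons, which confirms the interpretation proposed in Ref. \cite{GBR}. The excess is not necessary, however. At any coupling, and in any thermal or generalized Gibbs state, the density and the structure factor alone give lower bounds on the number, the shot noise, and the depth of the type II excitations. Each bound is optimal up to a numerical factor. Extending them to nonzero momenta remains open.

\end{document}
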